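\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\f}{\infty}
\newcommand{\Tl}{\Theta_*^s(\mu,x)}
\newcommand{\Tu}{\Theta^{*s}(\mu,x)}

\begin{document}

\title[Densities and critical values for all ratios]{Pointwise densities of homogeneous Cantor measure and critical values for all contraction ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the natural measure on the homogeneous Cantor set with $N\ge2$ branches and ratio $\rho\in(0,1/N)$. For $\rho\le 1/N^2$, Kong, Li and Yao computed the lower and upper densities of $\mu$ at every point, and found two critical values of Thue--Morse type. We treat the whole range $0<\rho<1/N$. Each density is expressed through the values of an explicit piecewise linear function along the orbit of the point, and the expressions reduce to short closed forms when $\rho\le 1/(2N)$. For every $\rho$ the sets where the lower density is at least $a$, or the upper density is at most $b$, have continuously varying dimension, and they pass from countable to positive dimensional at a single critical value. Moreover, for every $N$ we determine exactly the set of ratios for which each formula of Kong, Li and Yao is true.
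\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Fix an integer $N\ge2$ and a ratio $\rho\in(0,1/N)$, and put $R=(1-\rho)/(N-1)$. The maps
\[
f_i(x)=\rho x+iR,\qquad i=0,1,\ldots,N-1,
\]
generate the \emph{homogeneous Cantor set} $E\subset[0,1]$, whose dimension is $s=-\log N/\log\rho$. For a word $w=d_1\ldots d_n$ write $f_w=f_{d_1}\circ\cdots\circ f_{d_n}$, and call $I_w=f_w([0,1])$ a \emph{basic interval} of level $n$. Every $x\in E$ can be written in exactly one way as
\[
x=\pi(d_1d_2\ldots):=R\sum_{i=1}^\f d_i\rho^{i-1},\qquad d_i\in\set{0,\ldots,N-1},
\]
and we let $T:E\to E$ be the shift, $Tx=\pi(d_2d_3\ldots)$. The digits $0$ and $N-1$ are called \emph{outer}, and the other digits \emph{inner}. The \emph{homogeneous Cantor measure} $\mu=\mathcal H^s|_E$ gives mass $N^{-n}$ to each basic interval of level $n$. We study its lower and upper densities
\[
\Tl=\liminf_{r\to0}\frac{\mu(B(x,r))}{(2r)^s},\qquad \Tu=\limsup_{r\to0}\frac{\mu(B(x,r))}{(2r)^s},
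\]
where $B(x,r)=(x-r,x+r)$, together with the sets
\[
E_*(a)=\set{x\in E:\Tl\ge a},\qquad E^*(b)=\set{x\in E:\Tu\le b}.
\]

For $N=2$ the densities were found at every point by Feng, Hua and Wen \cite{FHW} when $\rho\le1/3$. Wang, Wu and Xiong \cite{WWX} reached $\rho\le(\sqrt3-1)/2$, and discovered that the formula for the upper density changes at $\rho\approx0.3518$. Allaart and Kong \cite{AK} then described the resulting spectrum of values and the dimensions of the level sets. For $N=3$ the range $\rho\le 1/6$ was treated by Dai and Tang (see the account in \cite{KLY}). The work closest to ours is that of Kong, Li and Yao \cite{KLY}, which covers all $N$ under the assumption $\rho\le1/N^2$, that is, $s\le1/2$.

To recall their results we introduce the abbreviations
\[
q=\frac1\rho,\qquad p=\frac1s,\qquad L=\frac R\rho=\frac{q-1}{N-1}>1,\qquad g=q(L-1),
\]
so that $q=N^p$. For $x=\pi(d_1d_2\ldots)$ put $y_n=T^nx$ and
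\[
\eta_n=\max\set{y_n,1-y_n},\qquad \hat d_n=\min\set{d_n,N-1-d_n},\qquad
z_n=\begin{cases}y_n&\text{if }d_n=\hat d_n,\\ 1-y_n&\text{otherwise.}\end{cases}
\]
Let $\ga_n=z_n$ if $d_n$ is outer and $\ga_n=\eta_n$ if $d_n$ is inner, and write $\ga(x)=\liminf_n\ga_n$ and $\eta(x)=\liminf_n\eta_n$. It is shown in \cite[Theorem 1]{KLY} that for $\rho\le1/N^2$ and all $x\in E$,
\begin{align}
\Tl&=\big(2(L-\ga(x))\big)^{-s},\label{K1}\\
\Tu&=\limsup_{n\to\f}\max\set{\frac1{(2\eta_n)^s},\ \frac{2\hat d_n+1}{(2(\hat d_nL+\eta_n))^s}}.\label{K2}
\end{align}
Almost everywhere the lower density is $(2L)^{-s}$. The upper density is almost everywhere $1$ for odd $N$, while for even $N$,
\begin{equation}\label{K3}
\Tu=(NR)^{-s}\quad\text{for $\mu$-almost every }x.
\end{equation}

Our first result needs no assumption on $\rho$. Fix an integer $K\ge1$ with
\begin{equation}\label{eq:K}
q^{K-1}(L-1)\ge 1+2^{s/(1-s)}.
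\end{equation}
Let $\mathcal I_K$ be the finite family of intervals $I=[a,b]$ which are convex hulls of one or more consecutive basic intervals of level $K$. For such an $I$, let $(a^-,b^+)$ be the largest open subinterval of $(1-L,L)$ that contains $I$ and meets no further basic interval of level $K$. For $y\in[0,1]$ define
\[
\psi_*(y)=\max_{I\in\mathcal I_K}\frac{\min\set{y-a^-,\,b^+-y}}{\mu(I)^p},\qquad
\psi^*(y)=\min_{I\in\mathcal I_K}\frac{\max\set{y-a,\,b-y}}{\mu(I)^p}.
\]
Both functions are positive, continuous and piecewise linear. They have finitely many pieces, and their slopes lie between $1$ and $q^K$ in absolute value.

\begin{main}\label{main:all}
Let $N\ge2$ and $0<\rho<1/N$.
\begin{enumerate}[{\rm(i)}]
\item For every $x\in E$ we have $\Tl=\big(2\limsup_{n}\psi_*(T^nx)\big)^{-s}$.
\item For every $x\in E$ we have $\Tu=\big(2\liminf_{n}\psi^*(T^nx)\big)^{-s}$.
\item For $\mu$-almost every $x$ we have $\Tl=(2L)^{-s}$ and $\Tu=(2\min_E\psi^*)^{-s}$. The latter value is $1$ if $N$ is odd.
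\end{enumerate}
\end{main}

The depth $K$ has to tend to infinity as $\rho\to1/N$ (see Remark \ref{rem:K}). Finite descriptions of the extreme densities of linear Cantor sets go back to Ayer and Strichartz \cite{AS} and Feng \cite{Feng}, and the lower value in (iii) also follows from \cite{Feng}. The new feature is that one finite family works at every point.

When the gaps are wide enough, only a few intervals compete.

\begin{main}\label{main:closed}
Let $N\ge2$ and $0<\rho\le1/(2N)$.
\begin{enumerate}[{\rm(i)}]
\item For every $x\in E$,
\[
\Tl=\liminf_{n\to\f}\min\set{\frac1{(2(L-\ga_n))^s},\ \min_{\hat d_n<j\le N-1-\hat d_n}\frac{\hat d_n+j}{(2(jL-z_n))^s}}.
\]
\item For every $x\in E$,
\[
\Tu=\limsup_{n\to\f}\max\set{\frac1{(2\eta_n)^s},\ \frac{2\hat d_n+1}{(2(\hat d_nL+\eta_n))^s},\ \frac{2\hat d_n+2}{(2((\hat d_n+1)L+1-z_n))^s}}.
\]
\item If $N$ is even, then $\Tu=\max\set{(NR)^{-s},(N-1)((N-2)L+NR)^{-s}}$ for $\mu$-almost every $x$.
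\end{enumerate}
In {\rm(i)} and {\rm(ii)} the last entry is omitted when $\hat d_n=(N-1)/2$.
\end{main}

For $N\le3$ this range lies within the earlier work quoted above. Next we determine exactly when (\ref{K1})--(\ref{K3}) are true.

\begin{main}\label{main:sharp}
Let $N\ge2$ and $0<\rho<1/N$.
\begin{enumerate}[{\rm(i)}]
\item Formula {\rm(\ref{K1})} holds for all $x\in E$ if and only if
\[
\rho\le\frac{3-\sqrt5}2\quad(N=2),\qquad\quad (2^p-1)\Big(L-\frac1{1+\rho}\Big)\ge L\quad(N\ge3).
\]
\item For $N=2$, formula {\rm(\ref{K2})} holds for all $x\in E$ if and only if $(3/4)^p\le1-\rho$. For $N\ge3$ and $m=\lfloor(N-1)/2\rfloor$, it holds for all $x\in E$ if and only if
\begin{equation}\label{eq:AB}
\Big(1-\frac1{2m}\Big)^p\ge1-\frac{L-1}{mL}\qquad\text{or}\qquad\Big(\frac N{2m}\Big)^p\ge\frac{N-m}m.
\end{equation}
\item Formula {\rm(\ref{K3})} holds for $N=2$ if and only if $(3/4)^p\le1-\rho$, and for even $N\ge4$ if and only if $\rho\le1/N^2$.
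\end{enumerate}
\end{main}

\begin{remark}\mbox{}
\begin{itemize}
\item The threshold for $N=2$ in (ii) and (iii) is the one found in \cite{WWX}. We include a proof, which covers all $\rho<1/2$.
\item For $N\ge3$ the condition in (i) defines an interval of ratios whose right endpoint is asymptotic to $(2\ln2)\ln\ln N/(N\ln N)$. The ratios in (ii) need not form an interval. For $N=21$, condition (\ref{eq:AB}) holds at $p=1.5$, fails at $p=1.95$, and holds at $p=2$.
\item The arXiv version of \cite[Remark 1.1]{KLY} announces (\ref{K1}) for $p\ge\log3/\log2$ and (\ref{K2}) for $p\ge\log2/\log(3/2)$, without proof. Theorem \ref{main:sharp} confirms the first claim. The second is false for $N=5$ and $p=7/4$, where both inequalities in (\ref{eq:AB}) fail.
\end{itemize}
\end{remark}

We turn to the sets $E_*(a)$ and $E^*(b)$, where $a,b>0$. The trichotomy of \cite[Theorem 2]{KLY} persists for all ratios.

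\begin{main}\label{main:tri}
Let $N\ge2$ and $0<\rho<1/N$. The functions $a\mapsto\dim_HE_*(a)$ and $b\mapsto\dim_HE^*(b)$ are continuous. Furthermore, there are $a_c,b_c>0$ such that
\begin{enumerate}[{\rm(i)}]
\item $E_*(a)$ and $E^*(b)$ have positive dimension for $a<a_c$ and $b>b_c$;
\item $E_*(a_c)$ and $E^*(b_c)$ are uncountable and have dimension zero;
\item $E_*(a)$ and $E^*(b)$ are at most countable for $a>a_c$ and $b<b_c$.
\end{enumerate}
\end{main}

For $N=2$ and $\rho\le0.3518$ the continuity is contained in \cite{AK}.

Write $\overline d=N-1-d$, and extend the bar digitwise to words and sequences. Let $w^+$ be the word $w$ with its last digit raised by one. The Thue--Morse type sequences of \cite{KLY} are given by $\la_1=\theta_1=N-1$ and
\[
\la_{2^n+1}\ldots\la_{2^{n+1}}=\overline{\la_1\ldots\la_{2^n}}^{\,+},\qquad \theta_{2^n+1}\ldots\theta_{2^{n+1}}=\overline{\theta_1\ldots\theta_{2^n}}\qquad(n\ge0).
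\]
Put $t_\ga=\pi(\overline{\la_2\la_3\ldots})$ and $t_\eta=\pi(\theta_1\theta_2\ldots)$. By \cite[Theorem 2]{KLY}, for $\rho\le1/N^2$,
\begin{align}
a_c&=\big(2(L-t_\ga)\big)^{-s},\label{K4}\\
b_c&=(2t_\eta)^{-s}.\label{K5}
\end{align}

\begin{main}\label{main:crit}
Let $N\ge2$ and $0<\rho<1/N$.
\begin{enumerate}
\item[(A)] Formula {\rm(\ref{K4})} holds if and only if
\[
L-g\le(1+\rho)t_\ga\quad(N=2),\qquad\quad(2^p-1)(L-t_\ga)\ge L\quad(N\ge3).
\]
\item[(B)] Formula {\rm(\ref{K5})} holds if and only if
\[
\big(1-(3/4)^p\big)t_\eta\ge\rho R\quad(N=2),\qquad\quad(q-2^p)t_\eta\ge(N-2)L\quad(N\ge3).
\]
Moreover, for $N\ge3$ and $\rho\le1/(2N)$,
\[
b_c=2^{-s}\max\set{t_\eta^{-s},\ 2\big(qt_\eta-(N-2)L\big)^{-s}}.
\]
\end{enumerate}
\end{main}

Table \ref{tab} lists the thresholds for small $N$. Outside the ranges of Theorem \ref{main:crit} we do not obtain closed expressions for $a_c$ and $b_c$. They can, however, be computed with exponentially small error (see Remark \ref{rem:alg}).

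\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c|c|c}
\hline
$N$&$1/N^2$&(\ref{K1})&(\ref{K2})&(\ref{K3})&(\ref{K4})&(\ref{K5})\\\hline
2&0.25&0.382&0.352&0.352&0.416&0.363\\
3&0.111&0.203&0.153&--&0.231&0.154\\
4&0.0625&0.136&0.111&0.0625&0.150&0.112\\\hline
\end{tabular}
\caption{Approximate values of $\rho$ at which each formula ceases to hold.}\label{tab}
\end{table}

Section \ref{s2} deals with the densities and contains the proofs of Theorems \ref{main:all}--\ref{main:sharp}. The critical values are studied in Section \ref{s3}, where Theorems \ref{main:tri} and \ref{main:crit} are proved.

\section{Pointwise densities of $\mu$}\label{s2}

Let $F(t)=\mu((-\f,t])$ and $\kappa=1/(NR)$. Since $\kappa=(1-\rho^s)/(1-\rho)$, we have $s<\kappa<1$. Parts (i) and (ii) of the next lemma are known (cf.~\cite[Lemma 2.2]{KLY}). We prove them to show that no restriction on $\rho$ is needed.

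\begin{lemma}\label{lem:F}
\begin{enumerate}[{\rm(i)}]
\item $\mu(J)\le|J|^s$ for every interval $J$.
\item $F(t)\ge(t/L)^s$ for $0\le t\le L$.
\item $F(t)\ge\kappa t$ for $0\le t\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) it suffices to take $J\in\mathcal I_n$ and to use induction on $n$. By self-similarity we may assume that $J$ meets $i+2\ge2$ basic intervals of level one. Magnify by $q$, and let $u\le v\le1$ be the lengths of the two end pieces of $J$. The magnified length is $\ell=u+v+(i+1)L-1$, and the magnified mass is at most $M=i+u^s+v^s$. Since $u^{1-s}M\le i+u+v\le\ell$, the ratio $M/\ell^s$ does not decrease when the smaller of $u,v$ grows. So we may take $u=v=1$. Finally, $i+2\le((i+1)L+1)^s$ by concavity, because equality holds for $i=-1$ and $i=N-2$.

If $t=\pi(d_1d_2\ldots)=L\sum d_i\rho^i$, then $F(t)=\sum d_iN^{-i}$. Hence $F(t)\ge\sum(d_i\rho^i)^s\ge(t/L)^s$, and $t=NR\sum d_iN^{-i}(N\rho)^{i-1}\le NR\,F(t)$. If $t$ lies in a gap of $E$, replace it by the right endpoint of that gap. For $1\le t\le L$ part (ii) is trivial.
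\end{proof}

As in \cite{FHW,KLY}, we magnify around the point $x=\pi(d_1d_2\ldots)$. Let
\[
\mu_n(A)=N^n\mu(f_{d_1\ldots d_n}(A)),\qquad M_n(r)=\mu_n(B(y_n,r)),\qquad D_n(r)=\frac{M_n(r)}{(2r)^s}.
\]
Then $D_n(r)=\mu(B(x,\rho^nr))/(2\rho^nr)^s$, and $\mu_n$ also satisfies Lemma \ref{lem:F} (i). The preimages under $f_{d_1\ldots d_n}$ of the basic intervals of level $n$ will be called \emph{cells}. Each cell has length one and carries a translate of $\mu$. By symmetry, a piece of length $t$ at either end of a cell has mass $F(t)$.

The \emph{own cell} $[0,1]$ contains $y_n$. Its \emph{siblings} are the cells $[jL,jL+1]$ with $-d_n\le j\le N-1-d_n$ and $j\neq0$, and the nearest sibling is at distance $L-\ga_n$ from $y_n$. The cells coming from $I_{d_1\ldots d_{n-k}}$ are separated from all other cells by gaps of length at least $q^k(L-1)$. For $k=1$ this bound is $g$. We also note that
\begin{equation}\label{eq:eta}
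\eta_{n-1}=1-\rho\ga_n\ \text{ if $d_n$ is outer},\qquad \eta_{n-1}\le1-R\ \text{ if $d_n$ is inner}.
\end{equation}

Put $r_0=2^{s/(1-s)}$. The next lemma is the key to Theorem \ref{main:all}. It says that once a ball is large compared with the cells, its density increases while its boundary crosses an end piece of a cell.

\begin{lemma}\label{lem:slide}
Let $r\ge r_0$ and $0\le v\le1$. If $M_n(r+v)\ge M_n(r)+\kappa v$, then
\[
D_n(r+v)\ge D_n(r)\Big(1+\frac{(\kappa-s)v}{r+1}\Big).
\]
\end{lemma}

\begin{proof}
We have $M_n(r)\le(2r)^s\le r$. So the mass is multiplied by at least $1+\kappa v/r$, while $(1+v/r)^s\le1+sv/r$.
\end{proof}

For Theorem \ref{main:closed} we need a description of $M_n$ when $\rho\le1/(2N)$. In this case $L>2$ and $\kappa L=q/N\ge2$. The ranges $\rho^n[\eta_n,q\eta_{n-1}]$ cover all small radii. For $r\le q\eta_{n-1}<g$ the ball $B(y_n,r)$ meets only the own cell and its siblings. By symmetry assume $k:=d_n=\hat d_n$, so that $z_n=y_n$. The boundary of the ball crosses siblings exactly when $r$ lies in one of the disjoint intervals $G_j=[\al_j,\al_j']$, where
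\begin{equation}\label{eq:G}
\begin{array}{llll}
G_j=[jL-\eta_n,\ jL+\eta_n],& M_n(\al_j)=2j-1,& M_n(\al'_j)=2j+1&(1\le j\le k),\\[2pt]
G_j=[jL-z_n,\ jL+1-z_n],& M_n(\al_j)=k+j,& M_n(\al_j')=k+j+1&(k<j<N-k).
\end{array}
\end{equation}
The last of these intervals ends at $q\eta_{n-1}$. Consider a piece of length $u$ at an end of $G_j$. If $u\le1$, it accounts for an end piece of a cell of length $u$. If $u>1$, it accounts for a whole cell and an end piece of length at least $u-1$. So by Lemma \ref{lem:F} (iii),
\begin{equation}\label{eq:lin}
M_n(\al_j)+\kappa(r-\al_j)\le M_n(r)\le M_n(\al_j')-\kappa(\al_j'-r)\qquad(r\in G_j).
\end{equation}

When $N=2$ we write $\om=(3/4)^p=\rho^{\beta}$, where $\beta=\log_2(4/3)<1/2$. Then $(3/2)^p=q\om$.

\subsection{Lower density}

\begin{proof}[Proof of Theorem \ref{main:all} {\rm(i)}]
Let $I$ attain the maximum in $\psi_*(y_n)$, and let $r=\psi_*(y_n)\mu(I)^p\le L$. Then $B(y_n,r)\subset(a^-,b^+)$, and only the own cell meets $(1-L,L)$. Hence $M_n(r)\le\mu(I)$, that is, $D_n(r)\le(2\psi_*(y_n))^{-s}$. This gives the inequality ``$\le$''.

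For the converse choose $n\to\f$ along a sequence, and radii $r\in[r_0+1,q(r_0+1))$ depending on $n$, such that $D_n(r)\to\Tl$. This limit is positive, since $M_n(r)\ge1$. A cell which meets $B(y_n,r)$ but does not lie in its closure meets it in an end piece. Let $v\in[0,1)$ be the greatest length of such a piece, with $v=0$ if there is none. Then $M_n(r)\ge M_n(r-v)+\kappa v$. Since $\liminf D_n(r-v)\ge\Tl$, Lemma \ref{lem:slide} forces $v\to0$.

By (\ref{eq:K}) we have $r<q^K(L-1)$. So all cells in the closure of $B(y_n,r)$ come from $I_{d_1\ldots d_{n-K}}$. At level $n-K$ their convex hull is an interval $I\in\mathcal I_K$ with $\mu(I)\le N^{-K}M_n(r)$. The ball $B(y_n,r-v)$ meets no other cell, so $B(y_{n-K},\rho^K(r-v))\subset(a^-,b^+)$. Therefore $\psi_*(y_{n-K})\ge(r-v)/M_n(r)^p$, and
\[
(2\psi_*(y_{n-K}))^{-s}\le\frac{M_n(r)}{(2(r-v))^s}\longrightarrow\Tl.\qedhere
\]
\end{proof}

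\begin{proof}[Proof of Theorem \ref{main:closed} {\rm(i)}]
In (\ref{eq:G}) we have $M_n(\al_j)\le2j-1\le\al_j$. So for $r\in G_j$, by (\ref{eq:lin}),
\[
\frac{M_n(r)}{M_n(\al_j)}\ge1+s\,\frac{r-\al_j}{\al_j}\ge\Big(\frac r{\al_j}\Big)^s .
\]
Outside the $G_j$ the function $M_n$ is constant. Thus the minimum of $D_n$ on $[\eta_n,q\eta_{n-1}]$ is attained at some $\al_j$. Since $L\ge2\eta_n$, the sequence $(2j-1)/(jL-\eta_n)^s$ is increasing, so among the indices $j\le k$ only $j=1$ matters. As $\al_1=L-\ga_n$, this is the stated formula.
\end{proof}

Let $\delta_n$ be the distance from $y_n$ to the nearest cell other than its own. Then $\delta_n=L-\ga_n$ if $d_n$ is inner, and in all cases
\begin{equation}\label{eq:delta}
\min\set{L-\ga_n,\ g+\ga_n}\le\delta_n\le L-\ga_n.
\end{equation}
Since $M_n(\delta_n)\le1$, we get
\begin{equation}\label{eq:up}
\Tl\le\big(2\limsup_n\delta_n\big)^{-s},\qquad\text{so}\quad\Tl\le\big(2(L-\ga(x))\big)^{-s}\ \text{ if }g\ge L.
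\end{equation}
For a bound in the other direction we use the following condition on a number $c>0$:
\begin{equation}\label{H}
\big((3/2)^p-1\big)c\ge R\quad(N=2),\qquad\quad(2^p-1)c\ge L\quad(N\ge3).
\end{equation}
By convexity,
\begin{equation}\label{eq:L}
L=\frac{N^p-1}{N-1}\ge2^p-1.
\end{equation}
So for $N\ge3$ condition (\ref{H}) implies $c\ge1$.

\begin{proposition}\label{prop:low}
Suppose that $c$ satisfies {\rm(\ref{H})}. Then $\Tl\ge(2c)^{-s}$ in each of the following cases:
\begin{enumerate}[{\rm(i)}]
\item $\ga(x)\ge L-c$;
\item $N=2$, $\limsup_n\delta_n\le c$ and $\limsup_n\eta_n\le c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Increasing $c$ slightly, we may assume that the hypotheses hold termwise for all large $n$. It suffices to prove $M_n(r)\ge(r/c)^s$ for $c\le r\le qc$. We use the following fact. For $A\ge0$ and $\al>0$, the function
\begin{equation}\label{eq:conc}
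r^{-s}\Big(A+\Big(\frac{r-\al}L\Big)^s\Big),\qquad r\ge\al,
\end{equation}
is concave in the variable $1/r$. So on any interval it is smallest at an endpoint.

Let $N\ge3$. Since $c\ge1$, the ball contains the own cell up to its endpoints. List the siblings by starting with those on the side of the nearest one, and going outwards on each side. The $i$-th sibling is then at distance at most $iL-\ga_n\le c+(i-1)L$ from $y_n$. By Lemma \ref{lem:F} (ii),
\[
M_n(c+(i-1)L+v)\ge i+(v/L)^s\qquad(0\le v\le L,\ 1\le i\le N-1).
\]
By (\ref{eq:conc}), the claim for $r\le c+(N-1)L$ reduces to $i^pc\ge c+(i-1)L$ for $1\le i\le N$. This holds because $(i^p-1)/(i-1)\ge2^p-1\ge L/c$ for $i\ge2$. For larger $r$ we have $M_n(r)\ge N\ge(r/c)^s$.

Let $N=2$. As $\om<3/4\le\rho+R^2$, condition (\ref{H}) gives $c\ge\rho R/(\om-\rho)\ge\rho/R$. Hence $\rho(1+c)\le c$ and $c+R\ge3\rho$. In case (i), it follows from (\ref{eq:eta}) that $\eta_n\le1-\rho(L-c)\le c$, and from (\ref{eq:delta}) that $\delta_n\le c$. So it is enough to treat (ii), where $M_n(c+v)\ge1+F(v)$ for $v\ge0$.

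For $0\le v\le R$ the claim follows from Lemma \ref{lem:F} (ii) and (\ref{eq:conc}), since at $v=R$ it is exactly (\ref{H}). For $R\le v\le1$, Lemma \ref{lem:F} (iii) gives
\[
1+F(v)\ge\frac32+\frac{s(v-R)}{2\rho}\ge\frac32\Big(1+s\,\frac{v-R}{c+R}\Big)\ge\Big(\frac{c+R}c\Big)^s\Big(\frac{c+v}{c+R}\Big)^s .
\]
For $v\ge1$ we have $M_n(r)\ge2\ge(r/c)^s$.
\end{proof}

When $N=2$ and the gaps are small, the next bound is better.

\begin{lemma}\label{lem:gap}
Let $N=2$ and $t=\ga(x)>0$. Then $\Tl\ge(2c)^{-s}$ with $c=L-tL/(g+2t)$. Here $c<L-t$ whenever $2t<L-g$.
\end{lemma}

\begin{proof}
Fix $0<t'<t$. The point $x$ is interior to all its basic intervals. Given a small ball centred at $x$, choose $n$ so that the ball lies in $I_{d_1\ldots d_{n-1}}$ but not in $I_{d_1\ldots d_n}$. Magnify it to $B(y_n,r)$. This ball meets the gap between the own cell and its sibling in an interval of length $u\le L-1$. By (\ref{eq:eta}), $r\ge u+\rho t'$, and so $u/r\le g/(g+t')$.

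The rest of the ball consists of at most two end pieces of cells. By Lemma \ref{lem:F} (ii) and the subadditivity of $v\mapsto v^s$,
\[
M_n(r)\ge\Big(\frac{2r-u}L\Big)^s\ge\Big(\frac{r(g+2t')}{L(g+t')}\Big)^s .
\]
Now let $t'\to t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:sharp} {\rm(i)}]
Put $t=1/(1+\rho)$. Since $\ga_n\le\eta_n$ and $t>1-R$, it follows from (\ref{eq:eta}) that $\ga_{n-1}$ and $\ga_n$ cannot both exceed $t$. So $\ga(x)\le t$ for all $x$. By Proposition \ref{prop:low} and (\ref{eq:up}), formula (\ref{K1}) holds everywhere provided that $g\ge L$ and $c=L-t$ satisfies (\ref{H}).

Case I. $N\ge3$. The stated condition is (\ref{H}) for $c=L-t$. It gives $L\ge1+t>3/2$, and hence $g\ge3(L-1)>L$. This proves sufficiency.

Suppose that the condition fails. Take $x=\pi((0(N-1))^\f)$ and any $n$ with $d_n=0$, so that $y_n=t=\ga(x)$. If $L<2t$, then $B(y_n,L-t)$ misses a part of the own cell, and $M_n(L-t)$ is at most a constant less than $1$. If $L\ge2t$, then
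\[
(q-2)(L-1)\ge\frac{(q-2)(q-1)}{q+1}\ge2(1-t),
\]
that is, $g\ge2L-2t$. Hence $M_n(2L-t)\le2<((2L-t)/(L-t))^s$. In both cases $\Tl<(2(L-t))^{-s}$.

Case II. $N=2$. Here $g\ge L$ is equivalent to $\rho\le(3-\sqrt5)/2$. Condition (\ref{H}) for $c=L-t$ reads
\[
\big((3/2)^p-1\big)\Big(1-\frac\rho{1-\rho^2}\Big)\ge\rho .
\]
The left side decreases with $\rho$ and exceeds $0.41$ at $(3-\sqrt5)/2$. This proves sufficiency. If $g<L$, take $x=\pi((0^k1^k)^\f)$ with $k$ so large that $0<2\ga(x)<L-g$. Then Lemma \ref{lem:gap} contradicts (\ref{K1}).
\end{proof}

\subsection{Upper density}

For every $\rho$ we have $M_n(\eta_n)\ge1$, and so
\begin{equation}\label{eq:triv}
\Tu\ge(2\eta(x))^{-s}.
\end{equation}
Almost every $x$ has a dense orbit in $E$. For such $x$, since $\mu_n\ge\mu$,
\begin{equation}\label{eq:dense}
\Tu\ge\frac{\mu(B(y,r))}{(2r)^s}\qquad\text{for all }y\in E,\ r>0.
\end{equation}

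\begin{proof}[Proof of Theorem \ref{main:all} {\rm(ii)}]
For $I=[a,b]\in\mathcal I_K$ and $r=\max\set{y_n-a,b-y_n}$ we have $M_n(r)\ge\mu(I)$. This gives the inequality ``$\ge$''.

Conversely, choose $n\to\f$ and $r\in[r_0+1,q(r_0+1))$ with $D_n(r)\to\Tu\in(0,1]$. Among the cells meeting $B(y_n,r)$, let $v\in[0,1)$ be the greatest length of the part lying outside this ball. Then $M_n(r+v)\ge M_n(r)+\kappa v$. Since $\limsup D_n(r+v)\le\Tu$, Lemma \ref{lem:slide} forces $v\to0$.

By (\ref{eq:K}), the cells meeting $B(y_n,r)$ come from $I_{d_1\ldots d_{n-K}}$. At level $n-K$ their convex hull is some $I\in\mathcal I_K$ with $\mu(I)\ge N^{-K}M_n(r)$, and $I$ lies within distance $\rho^K(r+v)$ of $y_{n-K}$. Therefore
\[
(2\psi^*(y_{n-K}))^{-s}\ge\frac{M_n(r)}{(2(r+v))^s}\longrightarrow\Tu.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:K}
No fixed $K$ works for all $\rho$ in Theorem \ref{main:all}. Fix $N$ and $K$, take $x=\pi((0(N-1))^\f)$, whose orbit is $\set{x,1-x}$, and let $\rho\to1/N$. Then $x\to1/(N+1)$, which is not the midpoint of two multiples of $N^{-K}$. So $\lim\psi_*(x)<1/2<\lim\psi^*(x)$, and the same holds at $1-x$. But $\Tl\le1$ and $\Tu\ge F(2x)/(2x)^s\to1$.
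\end{remark}

\begin{proof}[Proof of Theorem \ref{main:closed} {\rm(ii)}]
We use the notation of (\ref{eq:G}). Consider the polygon with vertices
\[
(\eta_n,1),\quad(kL+\eta_n,\,2k+1),\quad((k+1)L+1-z_n,\,2k+2),\quad(q\eta_{n-1},N),
\]
where the third vertex is omitted if $k=(N-1)/2$. All vertices lie on the graph of $M_n$, and the polygon passes through every point $(\al_j',M_n(\al_j'))$. Its slopes are $2/L$, $1/(L+1-z_n-\eta_n)$ and $1/L$. As $L>2$, each slope is at most $2/L\le\kappa$.

By (\ref{eq:lin}), the graph of $M_n$ lies below the polygon. A concave function $Cr^s$ that is above the vertices is above the whole polygon. So the maximum of $D_n$ on $[\eta_n,q\eta_{n-1}]$ is attained at a vertex. The last vertex gives $(2\eta_{n-1})^{-s}$, and the others give the three entries of the formula.
\end{proof}

\begin{lemma}\label{lem:ineq}
If $N\ge3$ and $\rho\ge1/(2N)$, then $2^p(1-\rho)>L+\rho^2$.
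\end{lemma}

\begin{proof}
Let $\vartheta=\log2/\log N$, so that $2^p=q^\vartheta$. After division by $\rho L$ the claim becomes
\[
\phi(q):=(N-1)q^\vartheta-q-\frac{N-1}{q(q-1)}>0\qquad(N<q\le2N).
\]
The function $\phi$ is concave, and $\phi(N)=N-2-1/N>0$. Furthermore,
\[
\phi(2N)>2(N-1)(2^\vartheta-1)-2-\frac1{12}>0,
\]
because $(N-1)(2^\vartheta-1)>1.09$. The last inequality is checked directly for $N=3,4$. For $N\ge5$ it follows from $2^\vartheta-1\ge(\ln2)^2/\ln N$.
\end{proof}

The next lemma lies in the range treated in \cite{WWX}. We prove it for completeness.

\begin{lemma}\label{lem:two}
Let $N=2$ and $\rho\le(\sqrt3-1)/2$. If $(1-\om)\eta(x)\ge\rho R$, then $\Tu=(2\eta(x))^{-s}$.
\end{lemma}

\begin{proof}
The assumption on $\rho$ gives $L-1\ge2\rho$ and $L-1\ge1/(1+\rho)$. If the digits of $x$ are eventually constant, then $\eta(x)=1$. In that case small balls carry mass on one side of $x$ only, and $\Tu\le2^{-s}$ by Lemma \ref{lem:F} (i).

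Otherwise $d_n\ne d_{n+1}$ infinitely often. For such $n$ we have $\eta_{n-1}=1-\rho\eta_n$, so $\eta(x)\le1/(1+\rho)$. Take $\xi\in[R,\eta(x)]$ with $\eta_n\ge\xi$ for all large $n$, and let $\xi\le r\le q\xi$. Since $q\xi\le g$, the ball meets only the own cell and its sibling. The sibling is at distance $q\eta_{n-1}-1\ge\al:=q\xi-1\ge2\rho$. Hence $M_n(r)\le1+F(r-\al)$.

We have $F(v)\le v^s$ on $[0,\rho]$, $F(v)=1/2$ on $[\rho,R]$, and $F(v)\le1/2+(v-R)^s$ on $[R,1]$. The function $(A+u^s)/(A'+u)^s$ increases as long as $Au^{1-s}\le A'$. As $\rho^{1-s}=2\rho$, this applies on $0\le u\le\rho$ to both $(A,A')=(1,\al)$ and $(A,A')=(3/2,\al+R)$. Consequently
\[
\frac{M_n(r)}{r^s}\le\max\set{\xi^{-s},\ \tfrac32(q\xi-R)^{-s}}.
\]
Let $\xi\to\eta(x)$. By hypothesis the first entry is then the maximum, and (\ref{eq:triv}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:sharp} {\rm(ii)}]
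Case I. $N\ge3$. Denote by $(A_j)$ and $(B_j)$ the two inequalities in (\ref{eq:AB}) with $j$ in place of $m$. They are equivalent, respectively, to
\[
\frac{2j}{(jL)^s}\le\frac{2j-1}{((j-1)L+1)^s}\qquad\text{and}\qquad\frac{2j}{(jL)^s}\le\frac N{((N-j)L)^s}.
\]

Suppose that $(A_m)$ and $(B_m)$ both fail. Let the coding of $x$ be the concatenation of the words $0^i\,(m-1)\,(N-1)^i$ for $i=1,2,\ldots$. Then $\eta(x)=(N-m)R$, and the right side of (\ref{K2}) equals
\[
2^{-s}\max\set{\frac N{((N-m)L)^s},\ \frac{2m-1}{((m-1)L+1)^s}}.
\]
At the positions of the inserted digit $m-1$ we have $y_n\to1$ and $M_n(mL+1-y_n)\ge2m$. So $\Tu\ge2m(2mL)^{-s}$, and (\ref{K2}) fails.

Conversely, $(A_j)$ says that the convex function $(1-u)^p-1+2u(L-1)/L$, which vanishes at $0$, is nonnegative at $u=1/(2j)$. Likewise $(B_j)$ says that the convex function $u^p-2u+1$, which vanishes at $1$, is nonnegative at $u=N/(2j)$. So $(A_m)$ implies $(A_j)$, and $(B_m)$ implies $(B_j)$, for all $1\le j\le m$. Each of $(A_1)$ and $(B_1)$ gives $L\ge2^p(1-\rho)$. Hence $\rho<1/(2N)$ by Lemma \ref{lem:ineq}, and Theorem \ref{main:closed} (ii) applies.

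It remains to discard the third entry there. With $j=\hat d_n+1$ and $v=1-z_n$, this entry is $2j(2(jL+v))^{-s}$. If $j=N/2$, it equals $(2\eta_{n-1})^{-s}$. Otherwise $j\le m$. Under $(A_j)$ it is at most the second entry. Under $(B_j)$ it is at most $N(2((N-j)L+v))^{-s}=(2\eta_{n-1})^{-s}$, since $((N-j)L+v)/(jL+v)$ decreases in $v$.

Case II. $N=2$. If $\om\le1-\rho$, then $\rho<0.352$. As $\eta(x)\ge R$ for all $x$, Lemma \ref{lem:two} gives (\ref{K2}).

Suppose $\om>1-\rho$. The right side of (\ref{K2}) never exceeds $(2R)^{-s}$, so it is enough to show that
\begin{equation}\label{eq:fail}
\Tu>(2R)^{-s}\quad\text{for $\mu$-almost every }x.
\end{equation}
The interval $[\rho R,1]$ has mass $3/4$. By (\ref{eq:dense}) it suffices to cover it by a closed ball with centre in $E$ and radius $r<\om R$. If $\rho\le(3-\sqrt5)/2$, the centre $R$ and the radius $R(1-\rho)$ will do.

Otherwise put $\sigma=1-2\rho<\sqrt5-2$. The midpoint of $[\rho R,1]$ lies in the basic interval $[R,R+\rho^2]$, and hence within $\rho^2\sigma/2$ of $E$. So we can take
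\[
2r\le1-\rho R+\rho^2\sigma=\frac34+\frac\sigma4(1-\sigma+\sigma^2)\le\frac34\Big(1+\frac\sigma3\Big)<\frac34(1-\sigma)^{1/2}(1+\sigma)\le2\om R.
\]
The strict inequality follows by squaring, since $\sigma^2+10\sigma/9<1/3$.
\end{proof}

\subsection{Typical values of the densities}

\begin{proof}[Proof of Theorem \ref{main:all} {\rm(iii)}]
The number $c=L$ satisfies (\ref{H}). So $\Tl\ge(2L)^{-s}$ for every $x$ by Proposition \ref{prop:low}. Let $x$ have a dense orbit. Its coding contains arbitrarily long runs of zeros, and in the middle of these runs $\delta_n\to L$. Equality now follows from (\ref{eq:up}).

The value of the upper density is immediate from (ii). If $N$ is odd, then $1/2\in E$, and (\ref{eq:dense}) with $y=r=1/2$ gives $\Tu\ge1$. The reverse inequality is Lemma \ref{lem:F} (i).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main:closed} {\rm(iii)} and \ref{main:sharp} {\rm(iii)}]
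Let $N$ be even, and put $V=(N-1)((N-2)L+NR)^{-s}$. Apply (\ref{eq:dense}) with $y=r=NR/2$, and again with $y=f_{N/2-1}(NR/2)$ and $r=\rho((N-2)L+NR)/2$. For every $\rho$ this gives $\Tu\ge\max\set{(NR)^{-s},V}$ almost everywhere.

Let $\rho\le1/(2N)$. Since $\eta_n\ge NR/2$, the first two entries in Theorem \ref{main:closed} (ii) are bounded by the maximum of $(2k+1)(2kL+NR)^{-s}$ over $0\le k\le N/2-1$. By concavity of the denominator, this maximum is attained at an end of the range. The third entry is at most $2j(2jL)^{-s}$ with $j\le N/2$, and hence at most $(NR)^{-s}$. This proves Theorem \ref{main:closed} (iii).

For $N\ge4$ we have $V>(NR)^{-s}$ exactly when $(N-1)^p-1-(N-2)N^{p-1}>0$. This expression is strictly concave in the variable $(N-1)^p$, and it vanishes at $p=1$ and $p=2$. So it is positive exactly for $1<p<2$. As $1/N^2\le1/(2N)$, Theorem \ref{main:sharp} (iii) follows for $N\ge4$. For $N=2$ it follows from part (ii) and (\ref{eq:fail}).
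\end{proof}

\section{Critical values for the densities}\label{s3}

\subsection{Existence of the critical values}

We identify $E$ with the full shift, and refer to \cite{LM} for the basic facts on subshifts. Continuity of the dimension for expanding maps with holes goes back to Urba\'nski \cite{U} and Raith \cite{Ra}. Step II below is a version of Hofbauer's Markov diagram argument \cite{Ho}.

\begin{proposition}\label{prop:tri}
Let $\psi:[0,1]\to\R$ be continuous and take each value only finitely often. Put
\[
Z(u)=\set{x\in E:\limsup_n\psi(T^nx)\le u}.
\]
Then $u\mapsto\dim_HZ(u)$ is continuous. Moreover, there is $u_c\in[\min\psi,\max\psi]$ such that $Z(u)$ is at most countable for $u<u_c$, uncountable of dimension zero for $u=u_c$, and of positive dimension for $u>u_c$.
\end{proposition}

\begin{proof}
{\bf Step I.} Let $h(u)$ be the entropy of the subshift $X(u)=\set{x:\psi(T^nx)\le u\ \forall n\ge0}$, with $h(u)=0$ if $X(u)$ is empty. Then $\dim_HX(u)=h(u)/\log q$ (cf.~\cite[Proposition III.1]{Fu}). Entropy is continuous along decreasing sequences of subshifts, so $h$ is right continuous. Since
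\begin{equation}\label{eq:XZ}
X(u)\subset Z(u)\subset\bigcup_{n\ge0}T^{-n}X(u')\qquad\text{for all }u'>u,
\end{equation}
we obtain $\dim_HZ(u)=h(u)/\log q$.

{\bf Step II.} We show that $h(u)\le h^-:=\sup_{u'<u}h(u')$. Let $V$ consist of the empty word and the words $w$ such that $\psi$ takes the value $u$ on $I_w$. This set is closed under prefixes, and it contains at most $C$ words of each length, for some constant $C$. A word $w\notin V$ is called \emph{good} if $\psi<u$ on $I_w$, and \emph{bad} if $\psi>u$ on $I_w$. The \emph{state} of a word is its longest suffix in $V$.

Form a graph on $V$ by drawing an edge labelled $d$ from $v$ to the state of $vd$ whenever $vd$ has no bad suffix. A bad word with no bad proper prefix has the form $v'd$ with $v'\in V$. Hence the paths from the empty word spell exactly the words without bad subwords, and such a path ends at the state of the word it spells. In particular, all words of $X(u)$ are spelled in this way. We count the paths.

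First consider the loops of length $\ell$ at a reachable vertex. Follow a fixed path to this vertex, and then concatenate such loops freely. The resulting sequences have no bad subwords, and their states have bounded length. So for some $\ell'$ all their subwords of length $\ell'$ are good, and they all lie in one set $X(u')$ with $u'<u$. Hence there are at most $\exp(\ell h^-)$ such loops.

Next fix $\ep>0$, and choose $k$ with $C\sum_{i>k}\exp(-\ep i)\le1$. By induction on $j$, at most $\exp(\ep j)$ words of length $j$ are concatenations of words of $V$ longer than $k$. Let $V_k$ be the finite set of vertices of length at most $k$. An \emph{excursion} is a path that starts at some $v\in V_k$ and has no intermediate vertex in $V_k$. Let its label be $wd$. Remove from $vw$ its state, and repeat this until a prefix of $v$ is left. Each removed word is longer than $k$. So there are at most $N(k+1)\exp(\ep(\ell+k))$ excursions of length $\ell$ from $v$.

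Now cut a path from the empty word at its last visit to the initial vertex, follow it until it next enters $V_k$, and repeat. This splits the path into at most $\#V_k$ loops and at most $\#V_k$ excursions. So the number of paths of length $n$ is at most a polynomial in $n$ times $\exp(n\max\set{h^-,\ep})$. Letting $\ep\to0$ gives $h(u)\le h^-$. Thus $h$ is continuous.

{\bf Step III.} Put $u_c=\inf\set{u:h(u)>0}$, so that $h(u_c)=0$. Let $u<u'<u''<u_c$. For large $k$, the subshift of finite type defined by the words of length $k$ in $X(u')$ lies in $X(u'')$. It has entropy zero, and is therefore countable. By (\ref{eq:XZ}), $Z(u)$ is at most countable.

Finally, let $\Gamma_k$ be the graph whose vertices are the words of length $k$ in $X(u_c+1/k)$, with an edge for each overlap of length $k-1$. Call a vertex \emph{rich} if it carries two distinct loops of equal length. Since $h(u_c+1/k)>0$, every $\Gamma_k$ has a rich vertex. Deleting the last digit of a rich vertex of $\Gamma_{k+1}$ gives a rich vertex of $\Gamma_k$. By K\"onig's lemma there is a sequence all of whose prefixes $w_k$ are rich.

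Repeating the two loops if necessary, we get distinct words $v_k^0$ and $v_k^1$ of equal length, both beginning with $w_k$, such that all subwords of length $k$ in $v_k^iw_k$ are vertices of $\Gamma_k$. By the uniform continuity of $\psi$, each of the uncountably many points $\pi(v_1^{i_1}v_2^{i_2}\ldots)$, $i_k\in\set{0,1}$, belongs to $Z(u_c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:tri}]
By Theorem \ref{main:all}, $E_*(a)=Z(a^{-p}/2)$ for $\psi=\psi_*$, and $E^*(b)=Z(-b^{-p}/2)$ for $\psi=-\psi^*$. Apply Proposition \ref{prop:tri} to these two functions.
\end{proof}

\begin{remark}\label{rem:alg}
For $\psi=\psi_*$ or $\psi=-\psi^*$, let $u_k$ be the least $u$ such that the words $w$ of length $k$ with $\psi(f_w(0))\le u$ define a subshift of positive entropy. Finding $u_k$ is a finite problem. That subshift lies between $X(u-q^{K-k})$ and $X(u+q^{K-k})$, so $|u_k-u_c|\le q^{K-k}$. This computes $a_c$ and $b_c$ for every $\rho$.
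\end{remark}

By Theorem \ref{main:tri}, $a_c$ is the largest $a$ for which $E_*(a)$ is uncountable, and $b_c$ is the smallest $b$ for which $E^*(b)$ is uncountable. To locate them we use the combinatorial results of \cite{KLY}.

\begin{lemma}[{\cite[Section 3]{KLY}}]\label{lem:KLY}
The sets $\set{x:\ga(x)>t_\ga}$ and $\set{x:\eta(x)>t_\eta}$ are countable, while $\set{x:\ga(x)=t_\ga}$ and $\set{x:\eta(x)=t_\eta}$ are uncountable. Furthermore, in the lexicographic order,
\begin{equation}\label{eq:lam}
\overline{\la_1\ldots\la_{2^k-i}}\prec\la_{i+1}\ldots\la_{2^k}\preccurlyeq\la_1\ldots\la_{2^k-i}\qquad(k\ge1,\ 0\le i<2^k).
\end{equation}
\end{lemma}

This is proved in \cite{KLY} for $\rho\le1/N^2$. It carries over to every $\rho<1/N$, because the four sets depend only on codings. Indeed, $\pi$ is always an increasing homeomorphism which turns reflection into $x\mapsto1-x$.

\subsection{Critical value of $E_*(a)$}

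Throughout this subsection $t=t_\ga$ and $c=L-t$.

\begin{proof}[Proof of Theorem \ref{main:crit} {\rm(A)} for $N\ge3$]
The coding of $t$ begins with $(N-2)(N-1)0(N-1)$. Hence $t\ge1-R-\rho^2>1/2$, and $t\ge2/3$ for $N\ge4$. If $N=3$ and $L\le3/2$, then $1/4\le\rho<1/3$ and $t\ge\frac12(1-\rho)(1+2\rho+2\rho^3)$. This concave function exceeds $4/7$ at both ends of the range. So for all $N\ge3$,
\begin{equation}\label{eq:47}
t>4/7\quad\text{if }L\le3/2.
\end{equation}

The stated condition is (\ref{H}). If it holds, then $L\ge1+t>3/2$ and $g\ge L$. By Proposition \ref{prop:low} and Lemma \ref{lem:KLY}, the set $E_*((2c)^{-s})$ is uncountable. By (\ref{eq:up}) and the same lemma, $E_*(a)$ is at most countable for larger $a$. This proves (\ref{K4}).

Now suppose that (\ref{H}) fails. We claim that for each $y\in[0,t]$ there are $r>0$ and $M<(r/c)^s$ such that $\mu_n(B(y,r))\le M$ whenever $d_n=0$. Put $\Delta=L-1$, and note that $g\ge3\Delta+2\Delta^2$.

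Case I. $\Delta\le13/40$. Take $r=y+g$ and $M=(2y+g)^s$, which is allowed by Lemma \ref{lem:F} (i). We need $c<(y+g)/(2y+g)$. The worst case is $y=t$, where this reads $\Delta<t(1-1/(2t+g))$. The right side increases with $t$ and $g$. So by (\ref{eq:47}) it suffices that
\[
2\Delta^3+\tfrac{13}7\Delta^2-\tfrac47\Delta-\tfrac4{49}<0.
\]
This convex function is negative at $0$ and at $13/40$.

Case II. $\Delta>13/40$. Then $g>\Delta+1/2>c$. If $y<t$, take $r=\min\set{L-y,y+g}>c$ and $M=1$. If $y=t$, take $r=\min\set{2L-t,t+g}$ and $M=2$. We have $2^pc<2L-t$ because (\ref{H}) fails. By (\ref{eq:L}), $2^pc\le(2+\Delta)(1+\Delta-t)$, and this is less than $t+g$ provided that $\Delta^2+(3+\Delta)t>2$. The last inequality follows from (\ref{eq:47}) if $\Delta\le1/2$, and from $t>1/2$ otherwise. The claim is proved.

Let $x\in E_*((2c)^{-s})$. By the claim and symmetry, the $\ga_n$ with $d_n$ outer have no limit point in $[0,t]$. For inner $d_n$ we have $\delta_n=L-\ga_n$. So (\ref{eq:up}) gives $\ga(x)\ge t$.

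If $\ga(x)=t$, then $\eta_n\to t$ along a sequence of inner digits. By symmetry we may assume $y_n\to1-t$, so that $d_{n+1}=1$ for large $n$ in this sequence. Then
\[
1-t<R+\rho R\le y_{n-1}\le(N-2)R+\rho(R+\rho)<t.
\]
Thus $\ga_{n-1}\le\eta_{n-1}$ stays below a constant less than $t$, a contradiction. So $\ga(x)>t$. By Lemma \ref{lem:KLY}, $E_*((2c)^{-s})$ is at most countable, and therefore $a_c<(2c)^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:crit} {\rm(A)} for $N=2$]
Here $L-g=3q-1-q^2$, and
\[
t=(1-\rho)(\rho+\rho^3+\rho^4+\rho^7+\cdots)\le\tau(\rho):=\tfrac14(1+\rho^2+\rho^3+2\rho^6).
\]
The derivative of $L-g$ with respect to $\rho$ is at least $4$, and that of $2\tau$ is less than $2$. At $\rho=0.44$ we have $L-g>0.652$ and $\tau<0.324$. So for $\rho\ge0.44$ we have $L-g>2t$, and the stated condition fails. In this range Lemmas \ref{lem:gap} and \ref{lem:KLY} give $a_c>(2c)^{-s}$, as required.

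From now on let $\rho\le0.44$. Then $t<0.324$, and evaluation of monotone functions at $0.44$ gives
\begin{equation}\label{eq:num}
\big((3/2)^p-1\big)\Big(1-\frac tL\Big)>0.45>\rho,\qquad\frac{L-1}{1-\rho^2}>0.33>t.
\end{equation}
The first inequality says that $c$ satisfies (\ref{H}) strictly. So $a_c\ge(2c)^{-s}$ by Proposition \ref{prop:low} and Lemma \ref{lem:KLY}.

Case I. $L-g\le(1+\rho)t$. Suppose $\Tl>(2c)^{-s}$. By (\ref{eq:up}) and (\ref{eq:delta}) there is $t'>t$ such that, for each large $n$, either $\ga_n\ge t'$ or $\ga_n\le L-g-t'<\rho t$. In the second alternative $d_{n+1}=d_n$ and $\ga_{n+1}=q\ga_n<t$, so the second alternative holds again at $n+1$. Hence either $\ga(x)>t$ or the digits of $x$ are eventually constant. There are only countably many such $x$, and (\ref{K4}) follows.

Case II. $L-g>(1+\rho)t$. Put $w_k=\la_1\ldots\la_{2^k}$. This word begins with $11$ and ends with $1$. For a large fixed $k$, consider the uncountably many points
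\[
x=\pi\big(1\,w_{k_1}\,0\,\overline{w_{k_2}}\,1\,w_{k_3}\,0\,\overline{w_{k_4}}\ldots\big),\qquad k_i\in\set{k,k+1}.
\]
Each block $w_{k_i}$ is followed by $000$, a word which by (\ref{eq:lam}) does not occur in $(\la_i)$. So for a position $n$ inside this block, (\ref{eq:lam}) gives
\[
\overline{\la_1\la_2\ldots}\prec d_nd_{n+1}\ldots\prec\la_1\la_2\ldots,
\]
and both inequalities are decided within $2^{k+1}+3$ digits. The reflected blocks are treated symmetrically. Hence there is $t'>t$ such that $\ga_n\ge t'$, and so $\delta_n\le L-t'$, at all positions inside the blocks.

At each separating digit $d_n$ with $n>1$ we have $d_{n-1}\ne d_n$ and $|\ga_n-\rho t|\le\rho^{2^k}$. So $\delta_n\le g+\ga_n\le g+\rho t+\rho^{2^k}$, which is less than $c$ for large $k$. Furthermore, (\ref{eq:eta}) gives $\eta_n\le1-\rho^2t+\rho^{2^k}$ for all $n$, and this is less than $c$ for large $k$ by (\ref{eq:num}). Thus Proposition \ref{prop:low} (ii) applies to all these points with a common $c'<c$. It follows that $a_c\ge(2c')^{-s}>(2c)^{-s}$.
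\end{proof}

\subsection{Critical value of $E^*(b)$}

In this subsection $t=t_\eta=(1-\rho)(1+\rho^3+\rho^5+\rho^6+\cdots)$. By (\ref{eq:triv}) and Lemma \ref{lem:KLY} we have $b_c\ge(2t)^{-s}$. Moreover, the inequality is strict if $\Tu>(2t)^{-s}$ for all $x$ with $\eta(x)=t$.

\begin{proof}[Proof of Theorem \ref{main:crit} {\rm(B)} for $N\ge3$]
Consider the strictly decreasing function
\[
\Xi(\xi)=2^{-s}\max\set{\xi^{-s},\ 2\big(q\xi-(N-2)L\big)^{-s}},\qquad1-\rho\le\xi\le1.
\]
The stated condition says that $\Xi(t)=(2t)^{-s}$. Note that $L<qt-(N-2)L\le L+\rho^2$.

If $d_n$ is outer, the ball of radius $L+1-\ga_n=q\eta_{n-1}-(N-2)L$ about $y_n$ covers two cells. So $\Tu\ge\Xi(\eta(x))$ whenever the digits of $x$ are eventually outer. By (\ref{eq:eta}) this includes all $x$ with $\eta(x)\ge t$.

Let $\rho>1/(2N)$. Lemma \ref{lem:ineq} gives $2^pt>L+\rho^2$, and so $\Xi(t)>(2t)^{-s}$. Hence the stated condition fails, and $b_c>(2t)^{-s}$.

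Let $\rho\le1/(2N)$. By Theorem \ref{main:closed} (ii), $\Tu=\Xi(\eta(x))$ if the digits of $x$ are eventually outer. Otherwise infinitely many digits are inner, and for these $M_n(L+1)\ge3$. Together with (\ref{eq:eta}) and (\ref{eq:triv}) this yields
\[
\Tu\ge2^{-s}\max\set{(1-R)^{-s},\ 3(L+1)^{-s}}>\Xi(t),
\]
because $1-R<t$ and $3(L+1)^{-s}\ge2L^{-s}$. Thus $E^*(\Xi(t))=\set{x:\eta(x)\ge t}$, and $E^*(b)\subset\set{x:\eta(x)>t}$ for $b<\Xi(t)$. By Lemma \ref{lem:KLY}, $b_c=\Xi(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:crit} {\rm(B)} for $N=2$]
The stated condition reads
\[
(1-\om)(\rho^{-1}+\rho^2+\rho^4+\rho^5+\cdots)\ge1.
\]
Both factors decrease on $(0,1/2)$, and at $\rho=(\sqrt3-1)/2$ their product is less than $0.342\cdot2.9<1$. So if the condition holds, Lemma \ref{lem:two} applies and gives $\Tu=(2t)^{-s}$ on the uncountable set $\set{x:\eta(x)=t}$. This proves (\ref{K5}).

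Suppose that the condition fails, so that $qt-R<q\om t$. We also have $q(1-t)<q\om t$. Indeed, $\om\ge3\rho/2$, and hence
\begin{align*}
t(1+\om)-1&\ge(1-\rho)(1+\rho^3+\rho^5)\Big(1+\frac{3\rho}2\Big)-1\\
&=\frac\rho2\Big((1-\rho)(1-2\rho)+\rho^3(1-\rho+\rho^2-3\rho^3)\Big)>0.
\end{align*}
Let $\eta(x)=t$, and let $\eta_{n-1}\to t$ along a subsequence. Then $\ga_n\to q(1-t)>1/2$, so that $\eta_n=\ga_n$ for large $n$ in this subsequence. The ball about $y_n$ of radius $\max\set{\ga_n,L+\rho-\ga_n}$ has mass at least $3/2$. Its radius tends to
\[
\max\set{q(1-t),\ qt-R}<q\om t=(3/2)^pt.
\]
Therefore $\Tu>(2t)^{-s}$, and so $b_c>(2t)^{-s}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} P.~Allaart and D.~Kong, Density spectrum of Cantor measure, arXiv:2008.04474.

\bibitem{AS} E.~Ayer and R.~S.~Strichartz, Exact Hausdorff measure and intervals of maximum density for Cantor sets, \emph{Trans. Amer. Math. Soc.} 351 (1999), 3725--3741.

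\bibitem{Feng} D.-J.~Feng, Exact packing measure of linear Cantor sets, \emph{Math. Nachr.} 248--249 (2003), 102--109.

\bibitem{FHW} D.-J.~Feng, S.~Hua and Z.-Y.~Wen, The pointwise densities of the Cantor measure, \emph{J. Math. Anal. Appl.} 250 (2000), 692--705.

\bibitem{Fu} H.~Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation, \emph{Math. Systems Theory} 1 (1967), 1--49.

\bibitem{Ho} F.~Hofbauer, Piecewise invertible dynamical systems, \emph{Probab. Theory Related Fields} 72 (1986), 359--386.

\bibitem{KLY} D.~Kong, W.~Li and Y.~Yao, Pointwise densities of homogeneous Cantor measure and critical values, arXiv:2005.03269.

\bibitem{LM} D.~Lind and B.~Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge University Press, 1995.

\bibitem{Ra} P.~Raith, Continuity of the Hausdorff dimension for invariant subsets of interval maps, \emph{Acta Math. Univ. Comenian.} 63 (1994), 39--53.

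\bibitem{U} M.~Urba\'nski, On Hausdorff dimension of invariant sets for expanding maps of a circle, \emph{Ergodic Theory Dynam. Systems} 6 (1986), 295--309.

\bibitem{WWX} J.~Wang, M.~Wu and Y.~Xiong, On the pointwise densities of the Cantor measure, \emph{J. Math. Anal. Appl.} 379 (2011), 637--648.

\end{thebibliography}

\end{document}
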